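\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\sigma}
\newcommand{\wP}{\widetilde{P}}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Zeros of Barnes and Mahler zeta functions]
{Zeros of Barnes and Mahler zeta functions in the half-plane of absolute convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a real elliptic polynomial of degree $d$ in $n$ variables, and let
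$Z(s)=\sum P(v)^{-s}$, summed over the lattice points of a cone. For
$P(x)=x+\alpha$, Davenport and Heilbronn in 1936 and Cassels in 1961 determined
when this series vanishes in its half-plane of absolute convergence. We prove,
for all $n$ and $d$, that if $P$ is not proportional to a rational polynomial
then $Z(s)$ takes each complex value $\asymp T$ times up to height $T$, in every
vertical strip lying just to the right of $\Re s=n/d$. No independence of the
coefficients is assumed. We also show that, up to scaling, exactly three Barnes
multiple zeta functions with positive parameters have no zeros in their
half-plane of absolute convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cC\subseteq\R^n$ be a closed convex polyhedral cone with non-empty
interior, such as $[0,\infty)^n$ or $\R^n$. Let $P\in\R[x_1,\dots,x_n]$ have
degree $d\ge1$, and assume that its homogeneous part $P_d$ of degree $d$
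satisfies
\begin{equation}\label{elliptic}
 P_d(x)>0\qquad\text{for all }x\in\cC\setminus\{0\}.
\end{equation}
The set $\Lambda=\{v\in\Z^n\cap\cC: P(v)>0\}$ contains all but finitely many
lattice points of $\cC$. The series
\begin{equation}\label{defZ}
 Z(s)=\sum_{v\in\Lambda}P(v)^{-s}
\end{equation}
converges absolutely exactly when $\Re s>\s_0$, where $\s_0=n/d$. For $a\in\C$
we count its $a$-points, with multiplicity, by
\[
 N_a(\s_1,\s_2,T)=\#\{s:\ Z(s)=a,\ \s_1<\Re s<\s_2,\ 0<\Im s<T\}.
\]
Series of the form \eqref{defZ} were studied by Mellin and by Mahler
\cite{Mah}. They include the zeta functions of Hurwitz, Epstein and Shintani
\cite{Shi}, and the multiple zeta function of Barnes \cite{Bar},
\begin{equation}\label{barnes}
 \zeta_n(s,\alpha\mid\omega)=\sum_{v_1,\dots,v_n\ge0}
 (\alpha+v_1\omega_1+\dots+v_n\omega_n)^{-s}
 \qquad(\alpha,\omega_1,\dots,\omega_n>0).
\end{equation}
Our subject is whether $Z(s)$ has zeros with $\Re s>\s_0$.

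In 1936 Davenport and Heilbronn \cite{DH} proved that
$\sum_{v\ge0}(v+\alpha)^{-s}$, with $0<\alpha<1$ and $\alpha\ne\frac12$, has
infinitely many zeros in $\Re s>1$ if $\alpha$ is rational or transcendental.
They obtained the same conclusion for integral binary quadratic forms of
fundamental discriminant and class number greater than one. The algebraic
irrational values of $\alpha$ were settled in 1961 by Cassels \cite{Cas}.

Both of the original cases have since been extended. For series built from Euler
products there are general theorems of Saias and Weingartner \cite{SW} and of
Booker and Thorne \cite{BT}. For generic parameters, Str\"ombergsson and
S\"odergren \cite[Proposition~1]{SS} showed that the Epstein zeta function of
almost every lattice of dimension $n\ge2$ vanishes in $\Re s>n/2$. Nakamura and
Pa\'nkowski \cite{NP} used universality to find zeros off the critical line for
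Barnes zeta functions with rational or transcendental parameters.

We know of no counterpart in the literature to Cassels' theorem for
\eqref{barnes} with $n\ge2$, or for a general polynomial. Cassels' proof depends
on the fact that more than half of the numbers $v+\alpha$ in a suitable range
bring in a new prime ideal. This can fail in several variables. There are
$\asymp X^2$ numbers $1+v_1+v_2\sqrt2\le X$ with $v_1,v_2\ge0$, and together they
involve only $O(X^2/\log X)$ prime ideals. We give a different argument, which
needs no multiplicative independence among the values of $P$.

\begin{thm}\label{main}
Let $P$ satisfy \eqref{elliptic}, and suppose that $P$ is not a real multiple of
a polynomial with rational coefficients. Then for every $a\in\C$ there is
$\delta>0$ such that, whenever $\s_0<\s_1<\s_2\le\s_0+\delta$,
\begin{equation}\label{count}
 N_a(\s_1,\s_2,T)\asymp T
\end{equation}
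for all sufficiently large $T$. The implied constants depend on
$P,\cC,a,\s_1,\s_2$.
\end{thm}

Thus each of the series
\[
 \sum_{k,l\ge0}(1+k+l\sqrt2)^{-s},\qquad
 \sum_{(k,l)\ne(0,0)}(k^4+\sqrt2\,l^4)^{-s},\qquad
 \sum_{k,l\ge0}(k^3+l^3+\sqrt2)^{-s}
\]
takes every complex value infinitely often where it converges absolutely. The
case $n=d=1$ is a new proof of Cassels' theorem. For the Barnes function the
rational parameters can be treated by the method of \cite{SW}, and we obtain a
complete answer.

\begin{thm}\label{thmBarnes}
The function $\zeta_n(s,\alpha\mid\omega)$ has no zeros in $\Re s>n$ if and only
if it appears in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$n$ & parameters & $\zeta_n(s,\alpha\mid\omega)$\\
\hline
$1$ & $\alpha=\omega_1$ & $\omega_1^{-s}\zeta(s)$\\
$1$ & $\alpha=\omega_1/2$ & $\omega_1^{-s}(2^s-1)\zeta(s)$\\
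$2$ & $\alpha=\omega_1=\omega_2$ & $\omega_1^{-s}\zeta(s-1)$\\
\hline
\end{tabular}
\end{center}
In every other case there is $\delta>0$ such that $N_0(\s_1,\s_2,T)\asymp T$ for
$n<\s_1<\s_2\le n+\delta$ and all sufficiently large $T$.
\end{thm}

The table shows that the irrationality hypothesis in Theorem~\ref{main} cannot be
dropped. We do not classify the rational polynomials of degree $d\ge2$, and we
prove nothing about zeros with $\Re s\le\s_0$. The next section describes the
construction behind Theorem~\ref{main}. Implied constants may depend on $P$,
$\cC$ and the algebraic data fixed in that section. Any dependence on the sets
$S_1,S_2$ introduced there will be pointed out.

\section{Setting up the proof}

\subsection{Bohr's method for producing zeros}
By a \emph{character} we mean any homomorphism $\chi$ from the multiplicative
group $\R_{>0}$ to the unit circle. It need not be continuous. Put
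\[
 Z(s,\chi)=\sum_{v\in\Lambda}\chi(P(v))P(v)^{-s}\qquad(\Re s>\s_0).
\]
By Bohr's equivalence principle \cite{Boh}, $Z(s,\chi)$ is a limit of vertical
translates of $Z(s)$. As in \cite{DH}, it is therefore enough to find, on each
line $\Re s=\s$ slightly to the right of $\s_0$, one $a$-point of one twist (see
Lemma~\ref{Bohr}). Our characters are products of two factors.

\subsection{Twisting by a conjugate}\label{conj}
Some ratio of two coefficients of $P$ is irrational. Fix a field automorphism
$\iota$ of $\C$ which moves it, and let $P^\iota$ be obtained by applying $\iota$
to the coefficients. Then $P^\iota$ is not proportional to $P$. For
$v\in\Lambda$ we have $P^\iota(v)=\iota(P(v))\ne0$, and we set
\[
 u(v)=\log\frac{|P^\iota(v)|}{P(v)}=\frac12\log\frac{Q(v)}{P(v)^2},
 \qquad Q=P^\iota\,\overline{P^\iota}\in\R[x_1,\dots,x_n].
\]
The first factor is $\lambda\mapsto|\iota(\lambda)/\lambda|^{i\tau}$ with
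$\tau\in\R$, which takes the value $e^{i\tau u(v)}$ at $P(v)$. It resembles the
archimedean part of a Hecke character \cite{Hec}, but no condition on units is
imposed, so $\tau$ varies continuously.

Lemma~\ref{indep} will show that $Q$ is not proportional to $P^2$. We may
therefore define an integer $0\le j\le2d$ by
\begin{equation}\label{defj}
 2d-j=\min_{\kappa\in\R}\deg(Q-\kappa P^2).
\end{equation}
For large $|x|$ we shall approximate $u$ by a function $u^*$ on $\cC$. If $j=0$,
let
\[
 u^*(x)=\log\frac{|P_d^\iota(x)|}{P_d(x)},
\]
which is finite almost everywhere. If $j\ge1$, the minimum in \eqref{defj} is
attained at a unique $\kappa_0>0$. We then let $G$ be the homogeneous part of
$Q-\kappa_0P^2$ of degree $2d-j$, and put
\[
 u^*(x)=\frac12\log\kappa_0+\frac{G(x)}{2\kappa_0P_d(x)^2}.
\]

\subsection{Twisting at large primes}\label{primes}
Let $\cR\subset\R$ be the $\Q$-algebra generated by the coefficients of $P$ and
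the inverse of one non-zero coefficient of $P_d$. Fix a maximal ideal $\m$ of
$\cR$. By the Nullstellensatz $\cR/\m$ is a number field, and the image $\wP$ of
$P$ modulo $\m$ has degree $d$. (If the coefficients are algebraic, then $\m=0$
and $\wP=P$.) Fix a number field $K\supseteq\cR/\m$ over which
\begin{equation}\label{factor}
 \wP=\gamma\,f_1^{e_1}\cdots f_r^{e_r},
\end{equation}
with $\gamma\in K^\times$, all $e_l\ge1$, and the $f_l$ absolutely irreducible
and pairwise non-proportional.

Reducing modulo $\m$ and taking the order at each prime ideal $\p$ of $K$ gives a
homomorphism from the unit group of the local ring $\cR_\m$ to
$\bigoplus_\p\Q$. The target is divisible, so this extends to a homomorphism on
$\R^\times$. Fix an extension and call its components $\nu_\p$. For each
$\lambda$, only finitely many $\nu_\p(\lambda)$ are non-zero, and
\begin{equation}\label{nuord}
 \nu_\p(P(v))=\ord_\p\wP(v)\qquad\text{if }v\in\Lambda\text{ and }\wP(v)\ne0 .
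\end{equation}

Let $\cP$ contain one prime $\p$ above each rational prime $p$ that splits
completely in $K$. We omit the finitely many at which $\gamma$ is not a unit or
some $f_l$ has a non-integral coefficient. Then $K_\p=\Q_p$ for $\p\in\cP$, and
$\sum_{\p\in\cP}1/p=\infty$. Given disjoint finite non-empty sets
$S_1,S_2\subset\cP$, put $\Omega(v)=(\Omega_1(v),\Omega_2(v))$, where
$\Omega_l(v)=\sum_{\p\in S_l}\nu_\p(P(v))$. Clearing denominators in $\wP(v)$ and
taking the norm to $\Q$, we find that
\begin{equation}\label{Omega}
 0\le\Omega_l(v)\ll\log(2+|v|)\qquad\text{if }\wP(v)\ne0,
\end{equation}
uniformly in $S_1$ and $S_2$. For $\tau\in\R$ and $\theta\in[0,1]^2$ we now have
a character $\chi_{\tau,\theta}$ with
\[
 \chi_{\tau,\theta}(P(v))=e^{i\tau u(v)}e^{i\theta\cdot\Omega(v)} .
\]
The mean value of the second factor will turn out to be
\begin{equation}\label{defc}
 c(\theta)=\prod_{\p\in S_1}c_\p(\theta_1)\prod_{\p\in S_2}c_\p(\theta_2),
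 \qquad c_\p(t)=\int_{\Z_p^n}e^{it\ord_\p\wP(x)}\,dx .
\end{equation}

\subsection{Final decomposition}
Let $U$ be large, $\tau\in[U,2U]$, and
\begin{equation}\label{defX}
 X=U^{2/(2j+1)} .
\end{equation}
Write $s=\s_0+w$, with $w$ in $\cW=\{0<\Re w\le1,\ 0\le\Im w\le1\}$. For
$2\le Y\le X$ we split
\begin{equation}\label{split}
 Z(\s_0+w,\chi_{\tau,\theta})=A+M+R,
\end{equation}
where $A$, $M$ and $R$ contain the terms with $|v|\le Y$, with $Y<|v|\le X$, and
with $|v|>X$, respectively.

If the primes in $S_1\cup S_2$ are large, then $A$ does not depend on $\theta$.
A mean square estimate in $\tau$ shows that $M$ is usually small, whatever $S_1$
and $S_2$ are (Lemma~\ref{middle}). Beyond $X$ the phase $\tau u(v)$ varies
slowly, and $R$ is close to $c(\theta)I(w,\tau)$ (Lemma~\ref{tail}), where
\begin{equation}\label{defI}
 I(w,\tau)=\int_{x\in\cC,\ |x|>X}e^{i\tau u^*(x)}P_d(x)^{-\s_0-w}\,dx .
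\end{equation}
This integral blows up at $w=0$ (Lemma~\ref{integral}). We choose $w$ to give $R$
about the same modulus as $a-A$, and then use $\theta$ to correct its modulus and
argument while $A$ stays fixed. The last step is an application of Brouwer's
fixed point theorem, which plays a similar role in \cite{SW} and \cite{BT}.

\section{Preliminary lemmas}

\subsection{From one twist to $\asymp T$ points}
The first lemma is classical. It does not use the irrationality of $P$.

\begin{lem}\label{Bohr}
Suppose that $Z(s_1,\chi)=a$ for some character $\chi$, and that
$\s_0<\s_1<\Re s_1<\s_2$. Then \eqref{count} holds for all large $T$.
\end{lem}

\begin{proof}
The function $Z(s,\chi)$ is not constant. Choose a circle about $s_1$, inside the
strip, on which $|Z(s,\chi)-a|>3\eta$ for some $\eta>0$. Choose a finite set
$\Lambda_1\subset\Lambda$ with $\sum_{v\notin\Lambda_1}|P(v)^{-s}|\le\eta$ on
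this circle. The numbers $P(v)$ with $v\in\Lambda_1$ generate a free abelian
subgroup of $\R_{>0}$, and the logarithms of a basis are linearly independent
over $\Q$. By the Kronecker--Weyl theorem there is a set of $t>0$ of positive
lower density for which the numbers $P(v)^{-it}$, $v\in\Lambda_1$, are so close
to $\chi(P(v))$ that $|Z(s+it)-Z(s,\chi)|\le3\eta$ on the circle. For each such
$t$, Rouch\'e's theorem gives an $a$-point of $Z$ inside the translated circle.
This proves the lower bound.

The function $Z(s)-a$ is bounded in $\Re s\ge(\s_0+\s_1)/2$. On a line
$\Re s=\s^*>\s_2$ far enough to the right, its first non-zero term dominates, so
it is bounded away from zero there. Jensen's formula, on discs centred on this
line, shows that the strip contains $O(1)$ zeros of $Z(s)-a$ per unit of height.
\end{proof}

\subsection{Small values of polynomials}
Write $\|F\|$ for the largest absolute value of a coefficient of $F$. We need the
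following standard estimate over both $\C$ and $\overline{\Q}_p$.

\begin{lem}\label{small}
Let $\mu$ be a probability measure on $\{|x|\le2\}$, in $\C$ or in
$\overline{\Q}_p$, which gives every disc of radius $\varrho$ mass
$O(\varrho+\epsilon)$. Let $F\ne0$ be a polynomial in $n$ variables of degree at
most $D$, where $D\ge1$. Then for $\eta>0$,
\[
 \mu^{\otimes n}\{x:\ |F(x)|\le\eta\|F\|\}\ll_{n,D}\eta^{1/(nD)}+\epsilon .
\]
\end{lem}

\begin{proof}
We may assume that $\eta$ is small. If $n=1$, write
$F(x)=F_0\prod_l(x-\alpha_l)/\max(1,|\alpha_l|)$, so that $\|F\|\le2^D|F_0|$. If
$|F(x)|\le\eta\|F\|$, one of the factors in the product has absolute value at
most $2\eta^{1/D}$. Since $|x|\le2$, this forces $|\alpha_l|\le4$ and
$|x-\alpha_l|\le8\eta^{1/D}$, which proves the claim.

If $n>1$, regard $F$ as a polynomial in $x_n$ and take a coefficient
$F_1(x_1,\dots,x_{n-1})$ with $\|F_1\|=\|F\|$. By induction,
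$|F_1|>\eta^{(n-1)/n}\|F\|$ outside a set of measure
$O(\eta^{1/(nD)}+\epsilon)$. At the remaining points apply the case $n=1$, with
$\eta^{1/n}$ in place of $\eta$.
\end{proof}

\subsection{Spacing of the frequencies $u(v)$}

\begin{lem}\label{indep}
The polynomials $Q$ and $P^2$ are not proportional.
\end{lem}

\begin{proof}
Up to a constant, write $P=\prod_l g_l^{a_l}$ with pairwise non-proportional
irreducible $g_l\in\C[x_1,\dots,x_n]$. As $P$ is real, complex conjugation
induces an involution $l\mapsto l'$ with $a_{l'}=a_l$. If $Q$ were proportional
to $P^2$, then up to a constant $P^\iota=\prod_lg_l^{b_l}$, where
$b_l+b_{l'}=2a_l$. Hence
\[
 \sum_lb_l^2=\sum_la_l^2+\frac14\sum_l(b_l-b_{l'})^2 .
\]
Since $\iota$ acts as an automorphism of the polynomial ring, $P$ and $P^\iota$
have the same list of multiplicities, so $\sum b_l^2=\sum a_l^2$. Therefore
$b_l=a_l$ for all $l$, and $P^\iota$ is proportional to $P$. This contradicts the
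choice of $\iota$.
\end{proof}

\begin{lem}\label{spacing}
Put $\beta=1/(8nd)$. For $2\le V\le X$ and every real $t$,
\[
 \#\{v\in\Lambda:\ |v|\le2V,\ |u(v)-t|\le1/U\}\ll V^{n-2\beta}.
\]
\end{lem}

\begin{proof}
Let $\kappa=e^{2t}$ and $F(x)=(Q-\kappa P^2)(Vx)$. By \eqref{defj}, $Q$ and $P^2$
remain linearly independent when all their terms of degree less than $2d-j$ are
deleted. Consequently $\|F\|\gg(1+\kappa)V^{2d-j}$. For each $v$ being counted we
have $Q(v)=\kappa P(v)^2(1+O(1/U))$, and so
\[
 |F(v/V)|\ll\kappa V^{2d}U^{-1}\ll V^jU^{-1}\|F\|\le V^{-1/2}\|F\|,
\]
where the last inequality follows from \eqref{defX}. Now apply Lemma~\ref{small},
with $D=2d$, $\epsilon=1/V$, and $\mu$ the uniform measure on
$V^{-1}\Z\cap[-2,2]$.
\end{proof}

\subsection{Choice of the sets $S_1$ and $S_2$}

\begin{lem}\label{multiplier}
Let $\epsilon>0$ and $p_0>0$. There are sets $S_1,S_2$ consisting of primes with
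$p>p_0$, a number $c_0$ with $0<|c_0|<\epsilon$, and continuous functions
$\theta(z)\in[0,1]^2$ and $\Delta(z)\in\C$ on the disc $|z|\le5$, such that
\[
 c(\theta(z))=c_0\,e^{z+\Delta(z)},\qquad|\Delta(z)|\le1 .
\]
\end{lem}

\begin{proof}
For large $p$, the $f_l$ in \eqref{factor} remain absolutely irreducible and
pairwise non-proportional modulo $\p$, by Noether's theorem. By the Lang--Weil
estimate each of them has $p^{n-1}+O(p^{n-3/2})$ zeros in $\mathbb{F}_p^n$ (see
\cite{LW} and \cite[Chapter~V]{Sch}). The hypersurface $f_1\cdots f_r=0$ has
$O(p^{n-2})$ singular points in $\mathbb{F}_p^n$. In the residue class of a
non-singular point lying on $f_l=0$, we have $\ord_\p\wP(x)=e_l$ except on a
subset of relative measure $1/p$. Hence, uniformly for real $t$,
\[
 c_\p(t)=1+\frac{h(t)}p+O(p^{-3/2}),\qquad h(t)=\sum_{l=1}^r(e^{ie_lt}-1).
\]

We have $h'(t)=i\sum e_l-t\sum e_l^2+O(t^2)$. For small $t_0>0$, the numbers
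$h'(t_0)$ and $h'(2t_0)$ are thus linearly independent over $\R$. So
$H(\theta)=h(\theta_1)+h(\theta_2)$ has a continuous right inverse $H^{-1}$, with
values in $[0,1]^2$, on a disc about $z_0=H(t_0,2t_0)$. Also $\Re z_0<0$. Choose
$L$ so large that $\theta(z)=H^{-1}(z_0+z/L)$ is defined for $|z|\le5$, and that
$c_0=e^{Lz_0}$ satisfies $|c_0|<\epsilon$.

Let $p_1>p_0$. Since $\sum_{\p\in\cP}1/p$ diverges, there are disjoint finite
sets $S_1,S_2$ of primes with $p>p_1$ such that
$L\le\sum_{\p\in S_l}1/p\le L+1/p_1$ for $l=1,2$. Summing the principal
logarithms of the factors in \eqref{defc} gives
\[
 \log c(\theta(z))=LH(\theta(z))+O(p_1^{-1/2})=Lz_0+z+O(p_1^{-1/2}).
\]
The error term is continuous in $z$, and is at most $1$ if $p_1$ is large.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Bounding the middle range $M$}
With $M$ as in \eqref{split}, put
\[
 M^*(\tau)=\sup_{w\in\cW,\ \theta\in[0,1]^2}|M| .
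\]

\begin{lem}\label{middle}
Uniformly in $S_1$, $S_2$, $U$ and $2\le Y\le X$,
\[
 \frac1U\int_U^{2U}M^*(\tau)\,d\tau\ll Y^{-\beta/2}.
\]
\end{lem}

\begin{proof}
Divide $M$ into blocks $V<|v|\le\min(2V,X)$ with $V=2^kY<X$. Every term of a
block is $O(V^{-n})$. There are $O(V^{n-1})$ terms with $\wP(v)=0$, and these
contribute $O(1/V)$. Let $M_V$ be the sum of the other terms of the block.

The function $(\sin(\tau/2U)/(\tau/2U))^2$ is $\gg1$ on $[U,2U]$. Its Fourier
transform is $O(U)$ and is supported in $[-1/U,1/U]$. So for any coefficients
$b_v$ on the block with $|b_v|\le BV^{-n}$, Lemma~\ref{spacing} gives
\begin{equation}\label{MV}
 \frac1U\int_U^{2U}\Big|\sum_vb_ve^{i\tau u(v)}\Big|^2d\tau
 \ll\sum_{|u(v)-u(v')|\le1/U}|b_vb_{v'}|\ll B^2V^{-2\beta}.
\end{equation}

We remove the supremum as in Gallagher's proof of the large sieve \cite{Gal}.
Apply the inequality $\sup_{[0,1]}|f|\le\int_0^1(|f|+|f'|)$ in each of the four
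variables $\Re w,\Im w,\theta_1,\theta_2$. This bounds $\sup|M_V|$ by the sum of
the integrals over $[0,1]^4$ of the moduli of sixteen mixed derivatives of $M_V$,
of order at most four. Each differentiation multiplies the term with index $v$ by
a factor of modulus $|\log P(v)|$ or $\Omega_l(v)$. By \eqref{Omega}, each of
these derivatives is a sum as in \eqref{MV} with $B\ll(\log V)^4$. The
Cauchy--Schwarz inequality now gives
\[
 \frac1U\int_U^{2U}\sup_{w,\theta}|M_V|\,d\tau\ll V^{-\beta}(\log V)^4,
\]
and the lemma follows on summing over $k\ge0$.
\end{proof}

\subsection{Evaluating the tail $R$}

\begin{lem}\label{tail}
Fix $S_1$ and $S_2$. As $U\to\infty$,
\[
 R=c(\theta)I(w,\tau)+o(1),
\]
uniformly for $\tau\in[U,2U]$, $\theta\in[0,1]^2$ and $w\in\cW$.
\end{lem}

\begin{proof}
In this proof the implied constants may depend on $S_1$ and $S_2$. So may the
exponent $\eta>0$, which we decrease a finite number of times. Let $V=2^kX$ with
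$k\ge0$, and let $\cC_V=\{x\in\cC:V<|x|\le2V\}$. It suffices to show that the
contributions of $\cC_V$ to $R$ and to $c(\theta)I(w,\tau)$ differ by
$O(V^{-\eta})$. On $\cC_V$ the summand and the integrand are both $O(V^{-n})$.
By \eqref{defX},
\begin{equation}\label{tauV}
 \tau\le2V^{j+1/2}.
\end{equation}

We first replace $e^{i\theta\cdot\Omega(v)}$ by a periodic function. Let $q_0$ be
the product of the rational primes below $S_1\cup S_2$, and let $\ell$ be the
largest integer with $q=q_0^\ell\le V^{1/8}$. Define
\[
 g(v)=\exp\Big(i\sum_{l=1}^2\theta_l\sum_{\p\in S_l}
 \min\big(\ell,\ord_\p\wP(v)\big)\Big),
\]
with $\ord_\p0=\infty$. This function has period $q$ in each coordinate. By
\eqref{nuord}, it equals $e^{i\theta\cdot\Omega(v)}$ unless
$\ord_\p\wP(v)\ge\ell$ for some $\p\in S_1\cup S_2$. Lemma~\ref{small}, for Haar
measure on $\Z_p$, shows that the exceptional $v$ occupy a proportion
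$O(2^{-\ell/(nd)})=O(V^{-\eta})$ of the classes modulo $q$. The replacement
therefore costs $O(V^{-\eta})$. By the same estimate and the Chinese remainder
theorem, the mean value of $g$ is $c(\theta)+O(V^{-\eta})$.

Next, tile $\R^n$ by the cubes $q(m+[0,1)^n)$, $m\in\Z^n$. Discard those which
meet the boundary of $\cC_V$. Their total volume is $O(qV^{n-1})$. If $j=0$,
discard also the cubes in $\cC_V$ which contain a point with
$|P_d^\iota(x)|\le V^{d-1/4}$. On such a cube $|P_d^\iota|\ll V^{d-1/4}$
throughout, so by Lemma~\ref{small} their total volume is $O(V^{n-\eta})$. The
number of lattice points in a cube equals its volume. Thus the discarded cubes
contribute $O(V^{-\eta})$ to both the sum and the integral.

Let $v$ be a lattice point and $x$ an arbitrary point of the same remaining cube
in $\cC_V$. Then $P(v)=P_d(x)(1+O(q/V))$ by \eqref{elliptic}. If $j=0$, then
$P^\iota(v)=P_d^\iota(x)(1+O(qV^{-3/4}))$, and hence
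\[
 u(v)=u^*(x)+O(qV^{-3/4}).
\]
If $j\ge1$, then $Q(v)-\kappa_0P(v)^2=G(x)+O(qV^{2d-j-1})$. Expanding the
logarithm, and using $2j\ge j+1$, we get
\[
 u(v)=u^*(x)+O(qV^{-j-1}).
\]
In either case \eqref{tauV} gives $\tau(u(v)-u^*(x))\ll V^{-1/8}$, so that
\[
 e^{i\tau u(v)}P(v)^{-\s_0-w}
 =e^{i\tau u^*(x)}P_d(x)^{-\s_0-w}+O(V^{-n-1/8}).
\]
Multiply by $g(v)$, sum over the lattice points $v$ of the cube, and average over
$x$ in the cube. Summing the result over all the remaining cubes completes the
proof.
\end{proof}

\subsection{The size of $I(w,\tau)$}

\begin{lem}\label{integral}
There is a constant $C_1$ such that $|I(w,\tau)|\le C_1/|w|$ for all $w\in\cW$,
$\tau\in\R$ and $X\ge1$. Moreover, for every $X$ and all $\tau$ outside a
countable set, $|I(w,\tau)|\to\infty$ as $w\to0$ through positive real values.
\end{lem}

\begin{proof}
Write $x=\varrho\xi$, with $\xi$ in the intersection $\Sigma$ of $\cC$ with the
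unit sphere. Then $u^*(\varrho\xi)=u_0(\xi)+u_1(\xi)\varrho^{-j}$, where we take
$u_1=0$ if $j=0$, and $u_0=\frac12\log\kappa_0$ if $j\ge1$. Thus
\[
 I(w,\tau)=\int_\Sigma e^{i\tau u_0(\xi)}P_d(\xi)^{-\s_0-w}
 J(\tau u_1(\xi))\,d\xi,\qquad
 J(b)=\int_X^\infty e^{ib\varrho^{-j}}\varrho^{-dw-1}\,d\varrho .
\]
We claim that, with $\varrho_0=X$ if $b=0$ and $\varrho_0=\max(X,|b|^{1/j})$
otherwise,
\begin{equation}\label{J}
 J(b)=\frac{\varrho_0^{-dw}}{dw}+O(1).
\end{equation}
This is clear if $b=0$, so assume $b\ne0$ and $j\ge1$. On $\varrho>\varrho_0$ we
replace the exponential by $1$, with an error at most
$\int_{\varrho_0}^\infty|b|\varrho^{-j-1}d\varrho\le1$. If $\varrho_0>X$, we write
the integrand on $[X,\varrho_0]$ as
$(e^{ib\varrho^{-j}})'\cdot\varrho^{j-dw}/(-ijb)$. Integration by parts bounds
this portion by $O(\varrho_0^j/|b|)=O(1)$. This proves \eqref{J}, and with it the
first assertion.

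By \eqref{J} and dominated convergence,
\[
 \lim_{w\to0^+}wI(w,\tau)=C(\tau):=
 \frac1d\int_\Sigma e^{i\tau u_0(\xi)}P_d(\xi)^{-\s_0}\,d\xi .
\]
Lemma~\ref{small} and homogeneity show that $|P_d^\iota|^{-\epsilon}$ is
integrable on $\Sigma$ for $0<\epsilon<1/(nd)$. Hence $C(\tau)$ is holomorphic in
$|\Im\tau|<1/(nd)$. As $C(0)>0$, it has at most countably many zeros.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
No non-zero polynomial vanishes on $\Lambda$. By Lemma~\ref{indep}, there is thus
$v_1\in\Lambda$ with $u(v_1)\ne0$. Put $b=P(v_1)^{-\s_0}$. We choose the
parameters in the order $Y$, $y_0$, $(S_1,S_2)$, $U$, $\tau$.

By Lemma~\ref{middle} we can fix $Y\ge\max(2,|v_1|)$ so that
\begin{equation}\label{Msmall}
 \frac1U\int_U^{2U}M^*(\tau)\,d\tau\le\frac b{20}
\end{equation}
for all $S_1,S_2$ and all $U$ with $X\ge Y$. Set
\[
 A(w,\tau)=\sum_{v\in\Lambda,\ |v|\le Y}e^{i\tau u(v)}P(v)^{-\s_0-w}.
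\]
Fix $0<y_0\le1$ so that $|A(w,\tau)-A(0,\tau)|\le b/4$ for all real $\tau$ and
all $w$ in the square $\cW_0=\{0<\Re w\le y_0,\ 0\le\Im w\le y_0\}$.

Apply Lemma~\ref{multiplier} with $\epsilon=by_0/(2C_1)$, and with $p_0$ so large
that $\nu_\p(P(v))=0$ whenever $p>p_0$, $v\in\Lambda$ and $|v|\le Y$. This fixes
$S_1$, $S_2$, $c_0$ and $\theta(z)$. The term $A$ in \eqref{split} is now equal
to $A(w,\tau)$ for every $\theta$.

Since $u(v_1)\ne0$,
\[
 \lim_{U\to\infty}\frac1U\int_U^{2U}(A(0,\tau)-a)e^{-i\tau u(v_1)}\,d\tau
 =\sum_{\substack{v\in\Lambda,\ |v|\le Y\\u(v)=u(v_1)}}P(v)^{-\s_0}\ge b .
\]
Together with \eqref{Msmall}, this shows that the mean of
$|A(0,\tau)-a|-4M^*(\tau)$ over $[U,2U]$ exceeds $3b/4$ when $U$ is large. Fix
such a $U$, large enough also that the error in Lemma~\ref{tail} is at most
$b/4$. The inequality $|A(0,\tau)-a|>4M^*(\tau)+3b/4$ holds on a subset of
$[U,2U]$ of positive measure. Fix $\tau$ in this subset, outside the countable
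set of Lemma~\ref{integral}.

Write $B(w)=a-A(w,\tau)$ and $I(w)=I(w,\tau)$. For $w\in\cW_0$ we have
$|B(w)|\ge4M^*(\tau)+b/2$, and therefore
\begin{equation}\label{final}
 Z(\s_0+w,\chi_{\tau,\theta})-a=c(\theta)I(w)-B(w)+E(w,\theta),
\end{equation}
where
\[
 |E(w,\theta)|\le M^*(\tau)+\frac b4\le\frac12|B(w)| .
\]
The function $E$ is continuous in $\theta$, because the other terms of
\eqref{final} are.

The function $B$ is bounded. By Lemma~\ref{integral}, there is $0<\delta\le y_0$
such that $|c_0I(\varrho)|>|B(\varrho)|$ for $0<\varrho\le\delta$. On the other
hand,
\[
 |c_0I(\varrho+iy_0)|<\frac{\epsilon C_1}{y_0}=\frac b2\le|B(\varrho+iy_0)| .
\]
So for each $\varrho\in(0,\delta]$ there is $w=\varrho+iy$, with $0<y<y_0$, for
which $|c_0I(w)|=|B(w)|$. Write $B(w)=c_0I(w)e^{i\phi}$ with $|\phi|\le\pi$, and
consider the map
\[
 z\longmapsto i\phi+\log\Big(1-\frac{E(w,\theta(z))}{B(w)}\Big)-\Delta(z),
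\]
with the principal logarithm. It is continuous on $|z|\le5$, and its modulus is
at most $\pi+\log2+1<5$. By Brouwer's theorem it has a fixed point $z$. At this
point
\[
 c(\theta(z))I(w)=c_0I(w)e^{z+\Delta(z)}=B(w)-E(w,\theta(z)),
\]
and \eqref{final} gives $Z(\s_0+w,\chi_{\tau,\theta(z)})=a$.

Thus every line $\Re s=\s_0+\varrho$ with $0<\varrho\le\delta$ carries an
$a$-point of some twist. The theorem follows from Lemma~\ref{Bohr}.
\end{proof}

\section{The Barnes zeta function}

\begin{proof}[Proof of Theorem~\ref{thmBarnes}]
The three functions in the table have no zeros in $\Re s>n$, by the Euler product
of $\zeta(s)$. If $(\alpha,\omega_1,\dots,\omega_n)$ is not proportional to a
rational vector, Theorem~\ref{main} applies. Scaling does not move the zeros, so
we may now assume that $\alpha,\omega_1,\dots,\omega_n$ are positive integers
with no common factor. Put $q=\gcd(\omega_1,\dots,\omega_n)$, so that
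$(\alpha,q)=1$.

Let $r(m)$ be the number of representations of $m$ as
$\alpha+\sum v_l\omega_l$ with integers $v_l\ge0$. The function
$\prod_l(1-x^{\omega_l/q})^{-1}$ has a pole of order $n$ at $x=1$, and its other
poles have smaller order. Partial fractions therefore give $\kappa>0$ such that
\[
 r(m)=\kappa m^{n-1}\big(\mathbf{1}_{m\equiv\alpha\ (q)}+\varepsilon(m)\big),
 \qquad\varepsilon(m)\ll1/m .
\]
Let $\chi$ be a completely multiplicative function of modulus one on the positive
integers. It extends to a character, since the circle group is divisible. For
$\s>1$,
\begin{equation}\label{combination}
 \kappa^{-1}Z(\s+n-1,\chi)
 =\frac1{\varphi(q)}\sum_{\psi\bmod q}\overline{\psi(\alpha)}L(\s,\psi\chi)
 +\sum_{m\ge1}\frac{\varepsilon(m)\chi(m)}{m^\s},
\end{equation}
where $L(\s,\psi\chi)=\prod_p(1-\psi(p)\chi(p)p^{-\s})^{-1}$.

Suppose first that $q\le2$ and that $\varepsilon(m)=0$ for all $m$. Then
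$r(1)=\kappa>0$, which forces $\alpha=1$ and $\kappa=1$. Next,
\[
 (1+q)^{n-1}=r(1+q)=\#\{l:\ \omega_l=q\}\le n .
\]
Either $n=1$ and $\omega_1\in\{1,2\}$, or $n=2$ and $\omega_1=\omega_2=1$. These
are the three cases in the table.

In all other cases we follow the method of Saias and Weingartner \cite{SW}. The
series $D(s)=\sum\varepsilon(m)m^{-s}$ converges absolutely for $\Re s>0$. Either
$\varphi(q)\ge2$ or $D\not\equiv0$. So we can choose $t_0\in\R$ and
\emph{non-zero} complex numbers $z_\psi$ with
\begin{equation}\label{target}
 \frac1{\varphi(q)}\sum_{\psi\bmod q}\overline{\psi(\alpha)}z_\psi+D(1+it_0)=0 .
\end{equation}
Let $y>q$ be large, and put $\chi(p)=p^{-it_0}$ for $p\le y$.

For each reduced class $k$ modulo $q$, list the primes $p>y$ in that class in
increasing order, and distribute them cyclically among three sets. The sums
$W_1,W_2,W_3$ of $p^{-\s}$ over these sets differ by at most $1$, and tend to
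infinity as $\s\to1^+$. Give $\chi$ the constant values $e^{i\phi_1}$,
$e^{i\phi_2}$ and $1$ on the three sets, and let
\[
 x_k=\sum_{\substack{p>y\\p\equiv k\ (q)}}\frac{\chi(p)}{p^\s}
 =W_1e^{i\phi_1}+W_2e^{i\phi_2}+W_3 .
\]
When $\s$ is close to $1$, every $x_k$ in a given bounded set satisfies
$|W_1-W_2|<|x_k-W_3|<W_1+W_2$. Solving the triangle with a fixed orientation, we
see that $x_k$ can be prescribed, with $e^{i\phi_1}$ and $e^{i\phi_2}$ depending
continuously on it.

Let $\psi_0$ be the principal character. For $|z|\le\frac12$, prescribe the $x_k$
by the invertible linear system
\[
 \sum_k\psi(k)x_k=\log z_\psi+\mathbf{1}_{\psi=\psi_0}\log(1+z)
 +\sum_{p\le y}\log\Big(1-\frac{\psi(p)}{p^{\s+it_0}}\Big)
 \qquad(\psi\bmod q).
\]
For fixed $y$ the right-hand sides stay bounded as $\s\to1^+$. Thus, for all $\s$
close enough to $1$, we obtain functions $\chi=\chi_z$ depending continuously on
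$z$, with
\[
 L(\s,\psi\chi_z)=z_\psi\,(1+\mathbf{1}_{\psi=\psi_0}z)\,(1+O(1/y)).
\]
The last sum in \eqref{combination} is $D(1+it_0)+O(1/y+\s-1)$. By
\eqref{target},
\[
 \frac{\varphi(q)}{\kappa z_{\psi_0}}Z(\s+n-1,\chi_z)=z-E(z),
 \qquad E(z)\ll\frac1y+\s-1,
\]
where $E$ is continuous and the implied constant does not depend on $y$ or $\s$.
Fix $y$ large. For all $\s>1$ sufficiently close to $1$, the function $E$ maps
the disc $|z|\le\frac12$ into itself, and so has a fixed point $z$. Then
$Z(\s+n-1,\chi_z)=0$, and Lemma~\ref{Bohr} completes the proof.
\end{proof}

\end{document}
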